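\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\casc}{casc}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Ballot permutations of rational slope]{The descent statistic over ballot permutations of rational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation is $(p,q)$-ballot if $p\cdot\asc\ge q\cdot\des$ holds in each of its prefixes. For $p=q=1$, Wang and Zhao proved Spiro's conjecture that the descent number of ballot permutations is distributed like a cyclic statistic of odd order permutations. We extend this theorem to every rational slope, and to words with repeated letters. We show by a bijection that $(p,q)$-ballot permutations, weighted by a Fibonacci-type polynomial determined by the descent number, have the same total weight as all permutations, weighted cycle by cycle by Lucas-type polynomials. As corollaries, we obtain (i)~an explicit formula for the descent distribution at every integer slope, (ii)~a determinant formula in terms of Eulerian numbers at every rational slope, and (iii)~a new proof of Spiro's conjecture. We also show that the unweighted form of the theorem is false whenever $q>p$.
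\end{abstract}

\maketitle

\section{Introduction}

The \emph{ballot problem} of Bertrand~\cite{Ber87} asks in how many orders the votes of an election can be counted so that the winner leads throughout. Barbier~\cite{Bar87} asked for a lead by a prescribed integer factor~$r$. If the winner receives $a$ votes and the loser receives $b\le a/r$ votes, then the number of orders in which the winner always has more than $r$ times as many votes as the loser is
\begin{equation}\label{eq:barbier}
\frac{a-rb}{a+b}\binom{a+b}{b};
\end{equation}
see Renault~\cite{Ren07} for several proofs.

The ascents and descents of a permutation can be read as votes. A permutation is called \emph{ballot} if none of its prefixes has more descents than ascents. Since these votes are not independent, it is surprising that the count is still simple. The following result is from~\cite{BDN10}.

\begin{thm}[Bernardi, Duplantier and Nadeau]\label{thm:BDN}
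There are as many ballot permutations of $[n]=\{1,\dots,n\}$ as permutations of $[n]$ of odd order.
\end{thm}

For a cycle $c=(c_1\dotsm c_N)$, let $\cdes(c)$ be the number of $i\in[N]$ with $c_i>c_{i+1}$, where $c_{N+1}=c_1$, and let $\casc(c)=N-\cdes(c)$. Spiro~\cite{Spi20} defined $M(\sigma)=\sum_c\min(\cdes(c),\casc(c))$, summed over the cycles of $\sigma$, and conjectured the following refinement. It was proved by Wang and Zhao~\cite{WZ22}.

\begin{thm}[Wang and Zhao]\label{thm:Spiro}
The statistic $\des$ over the ballot permutations of $[n]$ and the statistic $M$ over the odd order permutations of $[n]$ have the same distribution.
\end{thm}

Wang and Zhang~\cite{WZ20} conjectured that the two neighbors of the letter~$n$ can be recorded as well, and Zhao, Sun and Zhao~\cite{ZSZ21} confirmed this. The strongest refinement we know of is due to Lin, Wang and Zhao~\cite{LWZ22}, whose bijection for Theorem~\ref{thm:Spiro} keeps every peak together with its neighbors. All of these results concern the factor $r=1$ and distinct letters. For $r\ge2$, the only enumeration we know of is that of Bidkhori and Sullivant~\cite{BS11}. It treats the extreme case of length $(r+1)d+r$ with $d$ descents.

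In this paper we extend Theorem~\ref{thm:Spiro} to every rational factor. Fix coprime positive integers $p$ and $q$, and put $m=p+q$. The \emph{heights} of a permutation $\pi$ of $[n]$ and of a cycle $c$ are
\[
h(\pi)=p(n-1)-m\des(\pi)
\quad\text{and}\quad
h^\circ(c)=p\casc(c)-q\cdes(c).
\]
Thus $h=p\asc-q\des$ if $n\ge1$. We say that $\pi$ is \emph{$(p,q)$-ballot} if all its nonempty prefixes have nonnegative height, and we call $q/p$ the \emph{slope}. Let $\B_n^{p,q}$ be the set of such permutations of $[n]$, and let $b^{p,q}(n,d)$ be the number of those with $d$ descents.

The most direct extension would compare $\B_n^{p,q}$ with the permutations whose cycles lie in some prescribed class. No such class exists when $q>p$, even if descents are ignored; see Proposition~\ref{prop:nogo}. The statement that does extend involves tilings.

Consider \emph{short} tiles of length $p$ and weight $\theta$, and \emph{long} tiles of length $m$ and weight~$1$. Let $F_\ell(\theta)$ be the total weight of the tilings of the segment $[0,\ell]$. For $\ell>0$, let $L_\ell(\theta)$ be the total weight of the tilings of the circle $\mathbb{R}/\ell\Z$ with integer endpoints. We put $L_0=p$, and $F_\ell=L_\ell=0$ for $\ell<0$. When $p=q=1$ and $\ell>0$, these are the Fibonacci and Lucas polynomials.

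A \emph{ballot level} of a cycle $c=(c_1\dotsm c_N)$ is a number $h(c_1\dotsm c_i)$ such that the rotation $c_i\dotsm c_Nc_1\dotsm c_{i-1}$ is $(p,q)$-ballot. If $h^\circ(c)=\ell>0$, let $L_c(\theta)$ be the total weight of those tilings of $\mathbb{R}/\ell\Z$ that have an endpoint at some ballot level of~$c$. Put $L_c=1$ if $h^\circ(c)=0$, and $L_c=0$ if $h^\circ(c)<0$. Our main result is the following.

\begin{thm}\label{thm:main}
For all coprime $p,q\ge1$ and all $n\ge0$,
\begin{equation}\label{eq:main}
\sum_{d}b^{p,q}(n,d)\,F_{pn-md}(\theta)=\sum_{\sigma\in\Sn}\prod_{c}L_c(\theta),
\end{equation}
where $\Sn$ is the symmetric group and $c$ runs over the cycles of $\sigma$. If $p=1$, then $L_c=L_{h^\circ(c)}$ for every cycle $c$.
\end{thm}

The proof is bijective. For $p=1$, the polynomials $F_0,F_1,\dots$ are linearly independent, so \eqref{eq:main} determines the descent distribution. At $p=q=1$ it yields Theorem~\ref{thm:Spiro}. At every integer slope it solves Barbier's problem for permutations in terms of the Eulerian numbers $E(n,d)$.

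\begin{thm}\label{thm:integer}
Let $p=1$, $q=r$ and $m=r+1$. Define the numbers $Q(n,e)$ by
\[
\sum_{n,e}Q(n,e)\,\theta^{n-me}\frac{x^n}{n!}
=\exp\biggl(\theta x+\sum_{N\ge2}\sum_{e\ge1}E(N-1,e-1)\,L_{N-me}(\theta)\frac{x^N}{N!}\biggr).
\]
Then for $0\le d\le n/m$,
\[
b^{1,r}(n,d)=\sum_{e=0}^{d}(-1)^{d-e}\,\frac{n-md+1}{n-me+1}\binom{n-me+1}{d-e}Q(n,e).
\]
\end{thm}

Theorem~\ref{thm:words} extends Theorem~\ref{thm:main} to words with repeated letters, where a tie counts as an ascent. For $p\ge2$, the descent distribution is recovered from \eqref{eq:main} by letting $n$ vary; see Proposition~\ref{prop:moments}. In that case $L_c$ may depend on more than the height of $c$. We then obtain a closed formula in Eulerian numbers for a $p\times p$ determinant of ballot generating functions (Corollary~\ref{cor:det}), but not in general for its single entries. Our results go in a different direction from the peak refinement of~\cite{LWZ22}, and do not contain it.

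The proof cuts a word at places where an ascent and a descent are equally acceptable. Such cuts occur already in the decomposition of Bernardi et al.~\cite{BDN10} and in the reversal-concatenation map of Wang and Zhao~\cite{WZ22}. Both constructions reverse a factor, which ties them to slope~$1$. We use the tilings to create the cuts instead, and reverse nothing. The remaining tools are classical. Paths are decomposed at last passages, as in Gessel~\cite{Ges80} and in~\cite{LWZ22}. Sequences are turned into cycles by Foata's fundamental transformation~\cite[Chapter~10]{Lot83}. The resulting exponential identities are of the kind found by Spitzer~\cite{Spi56} for independent steps, and by Sch\"utzenberger~\cite{Sch65} for free monoids.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:words} proves Theorems~\ref{thm:main} and~\ref{thm:integer}, together with the results just described. In Section~\ref{sec:Spiro} we deduce Theorem~\ref{thm:Spiro} from Theorem~\ref{thm:main}.

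\section{Preliminary}\label{sec:prelim}

Let $w=w_1\dotsm w_n$ be a word over the positive integers. We write $|w|=n$ and $\x^w=x_{w_1}\dotsm x_{w_n}$, where $x_1,x_2,\dots$ are commuting variables. A position $i\in[n-1]$ is a \emph{descent} if $w_i>w_{i+1}$, and an \emph{ascent} otherwise. The \emph{height} and the \emph{depth} of $w$ are
\[
h(w)=p(n-1)-m\des(w)
\quad\text{and}\quad
\dep(w)=-\min_{1\le i\le n}h(w_1\dotsm w_i).
\]
For the empty word $\epsilon$ we have $h(\epsilon)=-p$, and we put $\dep(\epsilon)=0$. The $(p,q)$-ballot words are those of depth~$0$.

A word $w$ of length $N\ge1$ can also be read \emph{cyclically}, by setting $w_{i+N}=w_i$. Then every $i\in\Z$ is an ascent or a descent. Let $\cdes(w)$ be the number of descents in one period, and let $h^\circ(w)=pN-m\cdes(w)$.

Call a nonempty set $Z\subseteq\Z$ \emph{tiled} if any two consecutive elements of $Z$ differ by $p$ or by $m$. We identify a tiling with its set of endpoints. Thus a tiling of $[0,\ell]$ is a tiled set with minimum $0$ and maximum $\ell$. A \emph{circular tiling} of length $\ell>0$ is a tiled set $Z$ with $Z+\ell=Z$. The weight is $\theta^j$, where $j$ is the number of short tiles, counted in one period in the circular case. Clearly
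\begin{equation}\label{eq:F}
F_\ell=\sum_{\substack{j,a\ge0\\ pj+ma=\ell}}\binom{j+a}{j}\theta^j .
\end{equation}
Removing the last tile of a segment, or the tile of a circle that covers $[0,1]$, gives
\begin{equation}\label{eq:rec}
F_\ell=\theta F_{\ell-p}+F_{\ell-m}
\quad\text{and}\quad
L_\ell=p\theta F_{\ell-p}+mF_{\ell-m}
\qquad(\ell\ge1).
\end{equation}

For a word $w$ of length $N\ge1$ and for $0\le k<p$, let
\[
R_k(w)=\{h(w_1\dotsm w_i)\colon i\in[N],\ \dep(w_i\dotsm w_Nw_1\dotsm w_{i-1})\le k\}.
\]
We define $L^{(k)}_w$ according to the sign of $\ell=h^\circ(w)$.
\begin{itemize}
\item If $\ell>0$, then $L^{(k)}_w$ is the total weight of the circular tilings of length $\ell$ that meet $R_k(w)$.
\item If $\ell=0$, then $L^{(k)}_w=|R_k(w)|$.
\item If $\ell<0$, then $L^{(k)}_w=0$.
\end{itemize}
For $\ell\ge0$, rotating $w$ translates $R_k(w)$ modulo $\ell$, so it does not change $L^{(k)}_w$. If $\ell=0$, then $R_0(w)$ consists of the least prefix height alone. Hence $L^{(0)}_w=L_c$ when $c=(w)$ is a cycle.

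The \emph{Eulerian number} $E(n,d)$ counts the permutations of $[n]$ with $d$ descents. Its generating function is
\begin{equation}\label{eq:euler}
\sum_{n\ge1}\sum_dE(n,d)\,t^d\frac{x^n}{n!}=\frac{e^{(1-t)x}-1}{1-te^{(1-t)x}};
\end{equation}
see \cite[Theorem~1.6]{Pet15}. For $N\ge2$, deleting the letter $N$ shows that there are $E(N-1,e-1)$ cycles on $[N]$ with $e$ cyclic descents. Multiplying \eqref{eq:euler} by $t$ and integrating in $x$, we get
\begin{equation}\label{eq:cycles}
\exp\biggl(-\sum_{N\ge2}\sum_eE(N-1,e-1)\,t^e\frac{x^N}{N!}\biggr)=\frac{e^{tx}-te^x}{1-t}.
\end{equation}

\section{Statistics over ballot words}\label{sec:words}

We encode a tiling by a sequence of \emph{states} attached to the letters of a word. A state is a nonnegative integer, and it is \emph{low} if it is less than~$p$. The following \emph{moves} between states are allowed.
\begin{itemize}
\item The \emph{plain} moves are $s\to s+p$ at an ascent, and $s\to s-q$ at a descent.
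\item The \emph{short} move $s\to s$ is allowed at an ascent, if $s$ is low.
\item The \emph{long} move $s\to s-q$ is allowed at an ascent, if $s-q$ is a low state.
\end{itemize}
A \emph{run} on $w=w_1\dotsm w_n$ is a sequence of states $s_1,\dots,s_{n+1}$ such that each move $s_i\to s_{i+1}$ is allowed at position $i$. Here the last position $n$ is regarded as an ascent. We say that the run goes from $s_1$ to $s_{n+1}$, and that $s_i\to s_{i+1}$ is the move \emph{of the letter} $w_i$.

A run on the cyclic reading of a word of length $N$ is a sequence $(s_i)_{i\in\Z}$ obeying the same rules. It is \emph{closed} if $s_{i+N}=s_i$ for all $i$. The weight of a run is $\theta^j$, where $j$ is the number of short moves, counted in one period for a closed run.

The rules are chosen so that the following holds.
\begin{equation}\label{eq:free}
\parbox{0.82\textwidth}{\itshape Let $l$ be a low state. The move $l+q\to l$ is allowed at every position, whether it is an ascent or a descent. The only other move that ends at $l$ is the short move $l\to l$.}
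\end{equation}

\subsection{Connecting ballot words with cyclic words}
We first show that runs are the same as tilings. In the next lemma, $i$ ranges over $[n+1]$ for a linear word and over $\Z$ for a cyclic word. Let $H_i$ be integers such that $H_{i+1}-H_i$ equals $p$ at ascents and $-q$ at descents. Assume that the minima $g_i=\min_{j\ge i}H_j$ exist.

\begin{lem}\label{lem:floor}
\textup{(a)} Let $(s_i)$ be a run, and let $y_i=H_i-s_i$. Then $y_{i+1}-y_i$ equals $0$, $p$ or $m$ according as the $i$th move is plain, short or long. In particular, the set $Z$ of all $y_i$ is tiled. Moreover,
\begin{equation}\label{eq:floor}
y_i=\max\{z\in Z\colon z\le g_i\}.
\end{equation}

\textup{(b)} Conversely, let $Z$ be a tiled set such that \eqref{eq:floor} defines $y_i$ for every~$i$. Then $s_i=H_i-y_i$ is a run, and $y_i$ and $y_{i+1}$ are equal or consecutive in~$Z$.
\end{lem}

\begin{proof}
(a) The increments are read off from the rules. For $j\ge i$ we have $H_j\ge y_j\ge y_i$, so $y_i\le g_i$. Suppose that $y_i$ has a successor $z$ in $Z$. Then $z=y_{j+1}$ for some $j\ge i$ at which the move is short or long. Such a move is made at an ascent and ends at a low state. Hence $H_j+p-z<p$, and so $z>H_j\ge g_i$. This proves \eqref{eq:floor}.

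(b) We have $s_i\ge0$ and $y_{i+1}\ge y_i$. If $y_{i+1}=y_i$, then the $i$th move is plain. Otherwise $g_{i+1}>g_i$, which forces
\[
H_i=g_i<g_{i+1}\le H_{i+1}.
\]
Thus $i$ is an ascent, and every $z\in Z$ with $y_i<z\le y_{i+1}$ satisfies $H_i<z\le H_i+p$. Distinct elements of $Z$ differ by at least $p$, so there is only one such $z$. Therefore $y_{i+1}-y_i\in\{p,m\}$ and $s_{i+1}=H_i+p-y_{i+1}<p$. So the $i$th move is a short or a long move.
\end{proof}

\begin{lem}\label{lem:linear}
Let $k$ and $l$ be low states. If $\dep(w)>k$, then there is no run on $w$ from $k$ to $l$. If $\dep(w)\le k$, then these runs are in weight-preserving bijection with the tilings of $[0,\,h(w)+p+k-l]$.
\end{lem}

\begin{proof}
Normalize the $H_i$ by $H_1=k$. Then $H_i=k+h(w_1\dotsm w_i)$ for $i\in[n]$, and $H_{n+1}=k+h(w)+p$. Put $\ell=H_{n+1}-l$.

A run from $k$ to $l$ has $y_1=0$ and $y_{n+1}=\ell$. Hence all $H_i$ are nonnegative, which means that $\dep(w)\le k$. By Lemma~\ref{lem:floor}(a), the set $Z$ is a tiling of $[0,\ell]$. It has the same weight as the run, and it determines the run.

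Conversely, let $\dep(w)\le k$ and let $Z$ be a tiling of $[0,\ell]$. Since $0\le g_1\le k<p$, formula \eqref{eq:floor} defines every $y_i$ and gives $y_1=0$. Since $g_{n+1}=\ell+l\ge\ell$, it gives $y_{n+1}=\ell$. By Lemma~\ref{lem:floor}(b), we obtain a run from $k$ to $l$ whose tiling is $Z$.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $w$ be a nonempty word and let $k$ be a low state. The closed runs on $w$ that visit $k$ have total weight $L_w^{(k)}$. The closed runs on $w$ that visit at least one low state have total weight $L_{h^\circ(w)}$.
\end{lem}

\begin{proof}
Let $N=|w|$ and $\ell=h^\circ(w)$, and normalize by $H_1=0$. Then $H_{i+N}=H_i+\ell$. For a closed run, the sequence $y_i=H_i-s_i$ is weakly increasing and satisfies $y_{i+N}=y_i+\ell$. So there is no closed run if $\ell<0$.

Let $\ell\ge0$. The minimum $g_i$ is attained at some $j$ with $i\le j<i+N$. Therefore
\begin{equation}\label{eq:rot}
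H_i-k\le g_i\iff\dep(w_iw_{i+1}\dotsm w_{i+N-1})\le k.
\end{equation}

If $\ell=0$, then the closed runs are the sequences $s_i=H_i-y$ with a constant integer $y\le\min_jH_j$, and each has weight~$1$. Exactly $p$ of them visit a low state. By \eqref{eq:rot}, such a run visits $k$ if and only if $y+k\in R_k(w)$.

If $\ell>0$, then $g_{i+N}=g_i+\ell$. So Lemma~\ref{lem:floor} gives a weight-preserving bijection between the closed runs and the circular tilings $Z$ of length $\ell$. Every closed run has a short or a long move, and thus visits a low state. This proves the second assertion. For the first, we claim that
\[
s_i=k\iff H_i-k\in Z\ \text{ and }\ H_i-k\le g_i.
\]
The forward implication follows from \eqref{eq:floor}. So does the converse, because the successor of $H_i-k$ in $Z$ is at least $H_i-k+p>H_i\ge g_i$. By \eqref{eq:rot} and periodicity, the run visits $k$ if and only if the circular tiling $Z+k$ meets $R_k(w)$. The map $Z\mapsto Z+k$ permutes the circular tilings and preserves their weights, so the total weight is $L_w^{(k)}$.
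\end{proof}

For low states $k$ and $l$, define
\[
\Phi_{kl}=\sum_{w\colon\dep(w)\le k}F_{h(w)+p+k-l}(\theta)\,\x^w,
\]
where $w$ ranges over words of all lengths, including $\epsilon$. In particular, $\Phi_{00}$ is a sum over the $(p,q)$-ballot words.

\begin{thm}\label{thm:words}
For all coprime $p,q\ge1$ and all $0\le k<p$,
\begin{equation}\label{eq:words}
\sum_{w\colon\dep(w)\le k}F_{h(w)+p}(\theta)\,\x^w
=\exp\biggl(\sum_{w\ne\epsilon}L_w^{(k)}(\theta)\frac{\x^w}{|w|}\biggr).
\end{equation}
Moreover,
\begin{equation}\label{eq:detwords}
\det\bigl(\Phi_{kl}\bigr)_{0\le k,l<p}
=\exp\biggl(\sum_{w\ne\epsilon}L_{h^\circ(w)}(\theta)\frac{\x^w}{|w|}\biggr).
\end{equation}
\end{thm}

\begin{proof}
Let $K$ be a nonempty set of low states, and let $\Phi_K=(\Phi_{kl})_{k,l\in K}$. Let $\Lambda_K(w)$ be the total weight of the closed runs on $w$ that visit $K$. We shall prove that
\begin{equation}\label{eq:minor}
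\log\det\Phi_K=\sum_{w\ne\epsilon}\Lambda_K(w)\frac{\x^w}{|w|}.
\end{equation}
By Lemma~\ref{lem:cyclic}, the cases $K=\{k\}$ and $K=\{0,\dots,p-1\}$ give \eqref{eq:words} and \eqref{eq:detwords}.

Call a move $l+q\to l$ with $l\in K$ a \emph{return}. A \emph{prime} is a nonempty word with a run that starts in $K$, has a return as its last move, and has no other return. For $k,l\in K$, let $P_{kl}$ be the sum of $\x^w$ times the weight of the run, over all primes from $k$ to $l$. Put $P=(P_{kl})_{k,l\in K}$.

First, consider the left side of \eqref{eq:minor}. By Lemma~\ref{lem:linear}, $\Phi_{kl}$ enumerates the words with a run from $k$ to $l$. For $k,l\in K$, cut such a word after each letter whose move is a return. By \eqref{eq:free}, a return stays allowed when its position becomes the last position of a piece. So we obtain a sequence of primes with matching end states, followed by a possibly empty \emph{remainder} that has no return.

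Read the remainder backwards from its final state $l$. By \eqref{eq:free}, all its moves are short moves $l\to l$. Thus the remainder is a weakly increasing word in which every letter has weight $\theta$. Conversely, take any sequence of primes with matching end states, and append any such remainder. The result is a word with a run, since a return is allowed whatever letter comes next. Hence
\[
\Phi_K=(I-P)^{-1}\prod_{a\ge1}\frac1{1-\theta x_a},
\]
and therefore
\begin{equation}\label{eq:log}
\log\det\Phi_K=|K|\sum_{a\ge1}\sum_{N\ge1}\frac{\theta^Nx_a^N}{N}+\sum_{j\ge1}\frac{\tr P^j}{j}.
\end{equation}

Second, consider the right side of \eqref{eq:minor}. Suppose that a closed run visits $K$ and has no return. Reading backwards as before, we see that all its moves are short moves at a single state of $K$. Then every cyclic position is an ascent, so the word is $a\dotsm a$ for some letter $a$. Each such word of length $N$ has $|K|$ runs of this kind, each of weight $\theta^N$. These runs contribute the first term of \eqref{eq:log}.

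Finally, let $T_{N,j}$ be the enumerator of the words of length $N$ with a closed run having $j\ge1$ returns per period. Mark one of the $j$ returns, and mark the first letter. Then rotate the word so that the marked return comes last, and cut it into primes. By \eqref{eq:free}, this is a bijection onto the sequences of $j$ primes that have cyclically matching end states, total length $N$, and one marked letter. So $jT_{N,j}$ equals $N$ times the part of $\tr P^j$ of degree $N$ in the $x_a$. Summing $T_{N,j}/N$ over $N$ and $j$ gives the second term of \eqref{eq:log}.
\end{proof}

The coefficient of $x_1\dotsm x_n$ in \eqref{eq:words}, with $k=0$, is \eqref{eq:main}. The same cuts also give an explicit bijection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:linear}, the left side of \eqref{eq:main} enumerates the permutations $\pi$ of $[n]$ with a run from $0$ to $0$. By Lemma~\ref{lem:cyclic}, the right side enumerates the permutations $\sigma$ of $[n]$ in which every cycle carries a closed run visiting~$0$.

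Take $K=\{0\}$, and cut $\pi$ into primes and an increasing remainder. Make each letter of the remainder a fixed point. Split the sequence of primes before each prime whose first letter is smaller than the first letters of all earlier primes. Close each of the resulting segments into a cycle. Let every letter keep its move. By \eqref{eq:free}, every cycle now carries a closed run visiting $0$, and the total weight is unchanged. Since $0\to0$ is not a return, a prime has at least two letters. So the fixed points come only from the remainder.

Conversely, a closed run visiting $0$ on a fixed point must be the short move $0\to0$. On a longer cycle it has a return, so the cycle is a cyclic sequence of primes in a unique way. Write each such cycle starting from the prime with the least first letter. Concatenate these words in decreasing order of their first letters, and append the fixed points in increasing order. This is the inverse map, and \eqref{eq:main} follows.

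If $p=1$, then $0$ is the only low state, so $L_c=L_{h^\circ(c)}$ by Lemma~\ref{lem:cyclic}.
\end{proof}

The moves $s\to s-q$ are the descents and the long moves. Since every letter keeps its move, the bijection carries $\des(\pi)$ plus the number of long tiles to $\sum_c\cdes(c)$ plus the number of long tiles.

For example, let $(p,q)=(1,2)$ and $\pi=346789125$, so that $h(\pi)+p=6$.
\begin{itemize}
\item The tiling $\{0,3,6\}$ corresponds to the run $0,1,2,0,1,2,0,1,2,0$. The primes are $346$, $789$ and $125$, and $\sigma=(346789)(125)$.
\item The tiling $\{0,1,4,5,6\}$ corresponds to the run $0,0,1,2,3,4,2,0,0,0$. The only prime is $3467891$, and $\sigma=(3467891)(2)(5)$.
\end{itemize}

\subsection{The generating functions in terms of Eulerian numbers}
For $p\ge2$, the weight $L_c$ need not be a function of the length and the height of $c$. For instance, when $(p,q)=(2,3)$, the cycles $(123465)$ and $(125346)$ both have height~$2$, and their weights are $\theta$ and $2\theta$. The determinant removes this dependence.

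\begin{cor}\label{cor:det}
For all coprime $p,q\ge1$,
\begin{multline*}
\det\Biggl(\sum_{n\ge0}\frac{x^n}{n!}\sum_{\substack{\pi\in\Sn\\ \dep(\pi)\le k}}F_{h(\pi)+p+k-l}(\theta)\Biggr)_{0\le k,l<p}\\
=\exp\biggl(p\theta x+\sum_{N\ge2}\sum_{e\ge1}E(N-1,e-1)\,L_{pN-me}(\theta)\frac{x^N}{N!}\biggr).
\end{multline*}
\end{cor}

\begin{proof}
Consider the series in which the coefficient of a squarefree monomial depends only on its degree. They form a ring, and the map
\[
f\mapsto\sum_{n\ge0}\bigl([x_1\dotsm x_n]f\bigr)\frac{x^n}{n!}
\]
is a ring homomorphism on it. Apply this map to \eqref{eq:detwords}. Each cycle of length $N$ arises from $N$ words, and a fixed point has weight $L_p=p\theta$.
\end{proof}

\begin{remark}
When $q=1$, one diagonal entry has a closed form by itself. A closed run on a nonconstant word contains a descent, hence also a plain ascent, and so it reaches a state at least $p$. If $q=1$, the state drops by one at a time. So if the run visits a low state, then it visits $p-1$. Thus $L_w^{(p-1)}=L_{h^\circ(w)}$ for nonconstant $w$. By \eqref{eq:words}, the entry $k=l=p-1$ in Corollary~\ref{cor:det} equals the right side with $p\theta x$ replaced by $\theta x$.
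\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
For $p=1$, Corollary~\ref{cor:det} says that
\begin{equation}\label{eq:bQ}
\sum_db^{1,r}(n,d)\,F_{n-md}(\theta)=\sum_eQ(n,e)\,\theta^{n-me}.
\end{equation}
By \eqref{eq:rec}, we have $\theta F_\ell=F_{\ell+1}-F_{\ell-r}$ for $\ell\ge0$, where terms with a negative index vanish. Apply this $j$ times, starting from $F_0=1$. The coefficient of $F_{j-ma}$ in $\theta^j$ is then $(-1)^a$ times the number of paths that start at $0$, stay nonnegative, and have $j-a$ steps $+1$ and $a$ steps $-r$. After prefixing one step $+1$, these paths are counted by \eqref{eq:barbier}. Hence
\[
\theta^j=\sum_{0\le a\le j/m}(-1)^a\,\frac{j-ma+1}{j+1}\binom{j+1}{a}F_{j-ma}(\theta).
\]
Substitute this into \eqref{eq:bQ} with $j=n-me$ and $a=d-e$. Since $F_\ell$ has degree $\ell$, we may compare the coefficients of $F_{n-md}$.
\end{proof}

The same inversion, applied to the coefficient of any monomial in \eqref{eq:words}, counts the $(1,r)$-ballot permutations of a multiset by descents. For $r=2$, the first few terms of $\sum_{n,d}b^{1,2}(n,d)\,t^dx^n/n!$ are
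\begin{multline*}
1+x+\frac{x^2}{2!}+\frac{x^3}{3!}+(1+3t)\frac{x^4}{4!}+(1+13t)\frac{x^5}{5!}+(1+38t)\frac{x^6}{6!}\\
+(1+94t+178t^2)\frac{x^7}{7!}+(1+213t+1431t^2)\frac{x^8}{8!}+\dotsb.
\end{multline*}
The numbers $13$ and $1431$ are the cases covered by~\cite{BS11}. Setting $\theta=0$ gives the following counterpart of Theorem~\ref{thm:BDN}.

\begin{cor}
Let $m=r+1$. Then
\[
\sum_{j\ge0}\bigl|\B^{1,r}_{mj}\bigr|\frac{x^{mj}}{(mj)!}
=\exp\Biggl(\sum_{j\ge1}\biggl(E(mj-1,j-1)+m\sum_{e=1}^{j-1}E(mj-1,e-1)\biggr)\frac{x^{mj}}{(mj)!}\Biggr).
\]
\end{cor}

\begin{proof}
If $m\nmid\ell$, then $F_\ell(0)=L_\ell(0)=0$. If $\ell$ is a positive multiple of $m$, then $F_\ell(0)=1$ and $L_\ell(0)=m$. Also $F_0=L_0=1$. Now use Corollary~\ref{cor:det} with $p=1$.
\end{proof}

\subsection{The role of the weights}
We now show that the weights in \eqref{eq:main} retain the descent distribution for every $p$, and that they cannot be replaced by a restriction on the cycles. Let $Q_n(\theta)$ denote the common value of the two sides of \eqref{eq:main}. The next proof uses Stanley's volume-preserving map~\cite{Sta77} between descents and integer parts, which also underlies the geometric proof in~\cite{BS11}.

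\begin{prop}\label{prop:moments}
Let $a\ge1$ and $N=ma$. There is a unique finite measure $\mu$ on $[0,pa]$ such that
\[
\int(pa+1-y)^j\,d\mu(y)=\frac{j!}{(N+j)!}\,[\theta^j]\,Q_{N+j}(\theta)\qquad\text{for all $j\ge0$}.
\]
It satisfies $b^{p,q}(N,d)=N!\,\mu\bigl([d,d+1)\bigr)$ for every $d$.
\end{prop}

\begin{proof}
A finite measure on a compact interval is determined by its moments, so it suffices to construct $\mu$. Let $\Omega$ be the set of points $u\in[0,1)^N$ that are $(p,q)$-ballot as words of real numbers. Such a point has fewer than $pa$ descents. Let $\mu$ be the image of Lebesgue measure on $\Omega$ under the map $y(u)=\des(u)+u_N$. The formula for $b^{p,q}(N,d)$ is then clear.

Put $n=N+j$. The integral $\int(pa+1-y)^j\,d\mu(y)/j!$ is the volume of the set of points $(u,v_1,\dots,v_j)$ with
\[
u\in\Omega\quad\text{and}\quad y(u)<v_1<\dots<v_j<pa+1.
\]
Replace each $v_i$ by its fractional part $u_{N+i}$. This map is piecewise a translation. Consider a point $(u_1,\dots,u_n)$ with distinct coordinates and $d$ descents, whose first $N$ coordinates lie in $\Omega$. Its preimages are given by
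\[
v_i=\des(u_1\dotsm u_{N+i})+u_{N+i}+e_i,
\]
where the $e_i$ are integers with $0\le e_1\le\dots\le e_j\le pa-d$. There are $\binom{pa-d+j}{j}$ preimages if $d\le pa$, and none otherwise.

If $d\le pa$, then a prefix of length $i>N$ has height at least $p(i-1)-mpa\ge0$. So the whole point is $(p,q)$-ballot. The volume is therefore
\[
\frac1{n!}\sum_{d\le pa}\binom{pa-d+j}{j}\,b^{p,q}(n,d).
\]
Since $pn-md=pj+m(pa-d)$, this equals $[\theta^j]Q_n(\theta)/n!$ by \eqref{eq:F}.
\end{proof}

The number $y(u)$ determines both $\des(u)$ and $u_N$. Hence $\mu$ also gives $b^{p,q}(n,d)$ for $N<n<N+m$, by integrating over the remaining $n-N$ coordinates.

\begin{prop}\label{prop:nogo}
Suppose that $q>p$. There is no set $\mathcal C$ of cycles, closed under order-preserving relabelling, such that for every $n$ exactly $|\B_n^{p,q}|$ permutations of $[n]$ have all their cycles in $\mathcal C$.
\end{prop}

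\begin{proof}
Let $B(x)=\sum_n|\B_n^{p,q}|\,x^n/n!$. If $\mathcal C$ existed, then $\log B(x)$ would have nonnegative coefficients by the exponential formula.

Put $r=\lceil q/p\rceil\ge2$. A permutation whose only descent is at position $i$ is $(p,q)$-ballot if and only if $i\ge r+1$, and there are $\binom ni-1$ such permutations of $[n]$. A $(p,q)$-ballot permutation with at least two descents has at least $2q/p>2r-2$ ascents. So its length is at least $2r+2>r+3$. Hence
\[
B(x)=e^x+(r+1)\frac{x^{r+2}}{(r+2)!}+\biggl(\binom{r+3}{2}+r+1\biggr)\frac{x^{r+3}}{(r+3)!}+O(x^{r+4}).
\]
The coefficient of $x^{r+3}/(r+3)!$ in $\log B(x)=x+\log\bigl(e^{-x}B(x)\bigr)$ is therefore
\[
\binom{r+3}{2}+(r+1)-(r+1)(r+3)=-\frac{(r+2)(r-1)}{2}<0.\qedhere
\]
\end{proof}

\section{A proof for Theorem~\ref{thm:Spiro}}\label{sec:Spiro}

In this section $p=q=1$. We show that the right side of \eqref{eq:main} can then be written as a sum over odd order permutations. Put $\theta=z-z^{-1}$. The recurrences \eqref{eq:rec} give the Binet formulas
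\begin{equation}\label{eq:binet}
F_\ell=\frac{z\cdot z^\ell+z^{-1}(-z^{-1})^\ell}{z+z^{-1}}\quad(\ell\ge0),
\qquad
L_\ell=z^\ell+(-z^{-1})^\ell\quad(\ell\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Spiro}]
Let $C(z)$ be the sum of $z^{h^\circ(c)}x^N/N!$ over all $N\ge2$ and all cycles $c$ on $[N]$ of positive height. Let $C_0$ be the same sum over the cycles of height zero. By Theorem~\ref{thm:main} and \eqref{eq:binet}, the series $Q=\sum_nQ_n(\theta)x^n/n!$ equals
\[
Q=\exp\bigl(\theta x+C_0+C(z)+C(-z^{-1})\bigr).
\]

Reversing a cycle of length $N\ge2$ negates its height. Hence the sum of $z^{h^\circ(c)}x^N/N!$ over all cycles of length at least $2$ is $C(z)+C_0+C(z^{-1})$. Replace $x$ by $-xz$ and $t$ by $z^{-2}$ in \eqref{eq:cycles}. This gives
\begin{equation}\label{eq:neg}
\exp\bigl(-C(-z)-C_0-C(-z^{-1})\bigr)=\frac{ze^{-x/z}-z^{-1}e^{-xz}}{\theta}.
\end{equation}

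Let $O(z)$ be the sum of $z^{n-2M(\sigma)}x^n/n!$ over all $n\ge0$ and all odd order permutations $\sigma$ of $[n]$. The exponent $n-2M(\sigma)$ is the sum of $|h^\circ(c)|$ over the cycles of $\sigma$, and the height of a cycle has the same parity as its length. By the exponential formula,
\[
O(z)=\exp\bigl(xz+C(z)-C(-z)\bigr).
\]
Dividing by $Q$ and using \eqref{eq:neg}, we obtain
\[
\frac{O(z)}{Q}=e^{x/z}\cdot\frac{ze^{-x/z}-z^{-1}e^{-xz}}{\theta}=\frac{z-z^{-1}e^{-\theta x}}{\theta}.
\]
The substitution $z\mapsto-z^{-1}$ fixes both $\theta$ and $Q$. Therefore
\[
\frac{zO(z)+z^{-1}O(-z^{-1})}{Q}=\frac{(z^2-e^{-\theta x})+(e^{-\theta x}-z^{-2})}{\theta}=z+z^{-1}.
\]
By \eqref{eq:binet}, this says that
\[
\sum_db^{1,1}(n,d)\,F_{n-2d}(\theta)=Q_n(\theta)=\sum_{\sigma}F_{n-2M(\sigma)}(\theta),
\]
where $\sigma$ runs over the odd order permutations of $[n]$. The polynomials $F_0,F_1,\dots$ have distinct degrees. Comparing the coefficients of $F_{n-2d}$ shows that exactly $b^{1,1}(n,d)$ of these permutations have $M(\sigma)=d$.
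\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar87}
\'E. Barbier,
G\'en\'eralisation du probl\`eme r\'esolu par M. J. Bertrand,
C. R. Acad. Sci. Paris 105 (1887), 407.

\bibitem{BDN10}
O. Bernardi, B. Duplantier, and P. Nadeau,
A bijection between well-labelled positive paths and matchings,
S\'em. Lothar. Combin. 63 (2010), Article B63e.

\bibitem{Ber87}
J. Bertrand,
Solution d'un probl\`eme,
C. R. Acad. Sci. Paris 105 (1887), 369.

\bibitem{BS11}
H. Bidkhori and S. Sullivant,
Eulerian-Catalan numbers,
Electron. J. Combin. 18(1) (2011); arXiv:1101.1108.

\bibitem{Ges80}
I.M. Gessel,
A factorization for formal Laurent series and lattice path enumeration,
J. Combin. Theory Ser. A 28(3) (1980), 321--337.

\bibitem{LWZ22}
Z. Lin, D.G.L. Wang, and T. Zhao,
A decomposition of ballot permutations, pattern avoidance and Gessel walks,
J. Combin. Theory Ser. A 191 (2022), 105644; arXiv:2103.04599.

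\bibitem{Lot83}
M. Lothaire,
Combinatorics on Words,
Addison-Wesley, Reading, MA, 1983.

\bibitem{Pet15}
T.K. Petersen,
Eulerian Numbers,
Birkh\"auser, New York, 2015.

\bibitem{Ren07}
M. Renault,
Four proofs of the ballot theorem,
Math. Mag. 80 (2007), 345--352.

\bibitem{Sch65}
M.P. Sch\"utzenberger,
On a factorisation of free monoids,
Proc. Amer. Math. Soc. 16 (1965), 21--24.

\bibitem{Spi20}
S. Spiro,
Ballot permutations and odd order permutations,
Discrete Math. 343(6) (2020), 111869.

\bibitem{Spi56}
F. Spitzer,
A combinatorial lemma and its application to probability theory,
Trans. Amer. Math. Soc. 82 (1956), 323--339.

\bibitem{Sta77}
R.P. Stanley,
Eulerian partitions of a unit hypercube,
in: Higher Combinatorics (M. Aigner, ed.), Reidel, Dordrecht, 1977, 49.

\bibitem{WZ20}
D.G.L. Wang and J.J.R. Zhang,
A Toeplitz property of ballot permutations and odd order permutations,
Electron. J. Combin. 27(2) (2020), P2.55.

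\bibitem{WZ22}
D.G.L. Wang and T. Zhao,
The peak and descent statistics over ballot permutations,
arXiv:2009.05973.

\bibitem{ZSZ21}
T. Zhao, Y. Sun, and F. Zhao,
Refined Eulerian numbers and ballot permutations,
arXiv:2102.08508.

\end{thebibliography}
\end{document}
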